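# The price of ranks: optimal distribution-free homogeneity tests in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank test orders the pooled sample without looking at the group labels and then uses only the sequence of labels. We determine how powerful such a test can be, optimizing over all orderings and all statistics. For $N$ observations and a Gaussian shift in dimension $d$, the squared detection threshold has order
$$\frac{\sqrt d}{N}\sqrt{1+\frac{\min(d,N)}{\log N}},$$
whatever the relative growth of $d$ and $N$. Thus rank tests can be rate-optimal if and only if $d=O(\log N)$. For $1\ll d\ll\sqrt{N\log N}$ we find the exact optimal power. It is attained by optimal-transport ranks computed in at most about $1.59\log N$ random directions. In finite samples, no notion of rank retains more than a fraction $1-N^{-2/d}$ of the Gaussian Fisher information. The threshold and the exact power carry over to von Mises–Fisher samples on high-dimensional spheres.

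## 1. Introduction

### 1.1 Rank tests

Shuffle the $N$ pooled observations uniformly at random. Let $X$ be the $N\times d$ data matrix and $y$ the vector of group labels. A **ranking** is any measurable permutation $\sigma=\sigma(X,U)$, where $U$ is independent auxiliary randomness. The sorted labels are $Y_j=y_{\sigma(j)}$. A **rank test** is any test of the form $\varphi(Y,U)$.

Under homogeneity, $Y$ is uniform over the possible labelings and independent of $(X,U)$. Every rank test is therefore exactly distribution-free. The class contains:

- the circular uniform-scores tests of [1];
- the optimal-transport rank tests of [2, 3, 4];
- the cross-match test [5];
- the Hamiltonian path and cycle tests of [6, 7].

The definition is essentially forced. Suppose scores $R_1(X),\dots,R_N(X)\in\mathbb R^p$ permute with the observations and have the same joint law under every absolutely continuous null. Their unordered list is then a symmetric ancillary statistic. By completeness of the order statistic [8], it is almost surely constant. So the scores are a fixed list, assigned by a ranking.

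Permutation tests with data-dependent critical values are in general not rank tests. Neither are tests whose ordering is trained on some of the labels.

### 1.2 Previous results

Fernández-de-Marcos and García-Portugués [1] develop a general theory of rank tests on the circle. They leave open spheres of arbitrary dimension and high-dimensional settings.

In fixed dimension, optimal transport gives distribution-free tests in $\mathbb R^d$ [2, 3, 4] and on spheres [9]. Deb, Bhattacharya and Sen [4] prove that their Gaussian-reference test has Pitman efficiency at least one relative to Hotelling's test. This holds over several families of distributions and in every fixed dimension. They "leave the theoretical understanding of rank-based tests in the high dimensional regime for further research" [4, Appendix D.5].

Other results concern particular tests. The cross-match test has zero Pitman efficiency [10]. For fixed $N$, the tests of [7] are consistent once the squared shift is much larger than $\sqrt d$. I know of no earlier lower bound for all rankings that improves on the bound for unrestricted tests.

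Our starting point is that a ranking is a message with $N!$ possible values. This viewpoint comes from communication-constrained inference [11, 12]. Sahasranand and Tyagi [12] show that, with unlimited samples, about $d/\rho^2$ bits are needed and suffice to detect a Gaussian correlation vector of norm $\rho$. That would suggest the threshold $\rho^2\asymp d/(N\log N)$. The true threshold has a different order unless $d\asymp N\log N$.

### 1.3 New results

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\ell=\log N$, and $z_\alpha=\Phi^{-1}(1-\alpha)$ for fixed $\alpha\in(0,1)$. Limits are taken as $N\to\infty$, with $d=d_N$.

Consider two samples of size $n=N/2$ from $\mathcal N(m+\theta,I_d)$ and $\mathcal N(m-\theta,I_d)$. Equivalently,
$$X=\mathbf 1m^\top+y\theta^\top+W, \tag{1}$$
where $y$ is a uniform balanced sign vector and $W$ is standard Gaussian. For unrestricted tests, the detection threshold for $\rho=\|\theta\|$ is $\rho^2\asymp\sqrt d/N$. As $d\to\infty$, their optimal power is $\Phi(N\rho^2/\sqrt{2d}-z_\alpha)+o(1)$ [13].

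Let $\bar\beta_\varphi(\rho)$ be the power of $\varphi$ at $m=0$, averaged over the sphere $\|\theta\|=\rho$. Put
$$r_{N,d}=\frac{\sqrt d}{N}\sqrt{1+\frac{\min(d,N)}{\log N}}.$$

**Theorem 1 (detection threshold).**

(a) For all even $N$, all $d$ and $\rho$, and every level-$\alpha$ rank test,
$$\bar\beta_\varphi(\rho)\le\alpha+230\,\rho^2/r_{N,d}+8e^{-N/4}.$$

(b) There are explicit level-$\alpha$ rank tests, depending only on $N,d,\alpha$, with the following property. Whenever $\rho^2/r_{N,d}\to\infty$, their power tends to one uniformly over $m$ and $\|\theta\|\ge\rho$.

There are three regimes:

| Dimension | $d\lesssim\log N$ | $\log N\lesssim d\lesssim N$ | $d\gtrsim N$ |
|---|---|---|---|
| Threshold for $\rho^2$ | $\sqrt d/N$ | $d/(N\sqrt{\log N})$ | $\sqrt{d/(N\log N)}$ |

In particular, a shift of fixed length can be detected with order $\sqrt d$ observations, but the best rank test needs order $d/\log d$.

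To state the exact power, let $x_*=1.2564\ldots$ be the positive root of $e^x=1+2x$, and set
$$k=\min\{d,\lceil 2\ell/x_*\rceil\}.$$
The **projected transport test** is defined in three steps.

1. Project the data on a uniformly random $k$-dimensional subspace, obtaining $X_i'\in\mathbb R^k$.
2. Draw independent reference points $H_1,\dots,H_N\sim\mathcal N(0,I_k)$, and let $\sigma$ maximize $\sum_j\langle H_j,X'_{\sigma(j)}\rangle$.
3. Reject for large $\|H^\top Y\|$, using its exact null law given $H$.

For $k=d$ this is the rank Hotelling statistic of [4].

**Theorem 2 (exact power).** Suppose that $d\to\infty$, that $d^2=o(N\log N)$, and that
$$\frac{N\rho^2}{d}\sqrt{\frac k2}\,\bigl(1-N^{-2/k}\bigr)\to\delta\in(0,\infty).$$
Then every sequence of level-$\alpha$ rank tests satisfies
$$\limsup\bar\beta_\varphi(\rho)\le\Phi(\delta-z_\alpha).$$
The power of the projected transport test converges to this bound, uniformly over $m$ and $\|\theta\|=\rho$.

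Compare $\delta$ with the unrestricted value $N\rho^2/\sqrt{2d}$. The optimal efficiency of ranks is $1-N^{-2/d}$ up to $d\approx1.592\log N$, and about $0.9025\sqrt{\log N/d}$ beyond that point.

The next result allows any number of samples, of arbitrary sizes $n_g$. Let $(P_\theta)_{\theta\in\mathbb R^d}$ be differentiable in quadratic mean at $0$, with score $s$ and Fisher information $I_d$. Suppose sample $g$ has law $P_{a_g\theta}$, where $\sum n_ga_g=0$ and $A=\sum n_ga_g^2>0$. The full data have information $AI_d$ at $\theta=0$. Write $AJ$ for the information in $(Y,U)$.

**Theorem 3 (information in ranks).**

(a) If $P_\theta=\mathcal N(\theta,I_d)$, every ranking satisfies
$$\det(I-J)\ge N^{-2},\qquad \frac{\operatorname{tr}J}{d}\le1-N^{-2/d}.$$

(b) In the same model, transport to independent Gaussian reference points attains $\operatorname{tr}J/d=(1-o(1))(1-N^{-2/d})$, uniformly in $d$.

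(c) On any sample space, if $E_0e^{\langle u,s\rangle}\le e^{B\|u\|^2/2}$ for all $u$, then every ranking satisfies $\operatorname{tr}J\le2B\log N$.

For $N=1000$, part (a) limits the retained information to 75% when $d=10$, and to 13% when $d=100$.

**Theorem 4 (spheres).** Consider two samples of size $N/2$ on $\mathbb S^{d-1}$, $d\ge2$, with densities proportional to $e^{\pm\kappa\langle\mu,x\rangle}$ for an unknown unit vector $\mu$. Put $\rho^2=\kappa^2/d$ and $w=\rho^2/r_{N,d}$.

(a) If $w\to0$, the power of every level-$\alpha$ rank test, averaged over $\mu$, is at most $\alpha+o(1)$.

(b) If $w\to\infty$ with $w^2=o(\min(d,\ell))$, there are level-$\alpha$ rank tests whose power tends to one uniformly in $\mu$.

(c) Under the assumptions of Theorem 2, the optimal limiting power is again $\Phi(\delta-z_\alpha)$.

Three extensions are not proved here: the exact constant for $d\gtrsim\sqrt{N\log N}$, Theorems 1 and 2 for unequal sample sizes, and Theorem 4(b) for signals far above the threshold.

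## 2. Preliminaries

The letters $c,C$ denote positive absolute constants. We use the following published results.

**(F1)** Let $W$ be standard Gaussian. An $L$-Lipschitz function of $W$ is sub-Gaussian with variance proxy $L^2$, and $\operatorname{Var}f(W)\le E\|\nabla f(W)\|^2$. If $W$ is $n\times d$, then with probability at least $1-2e^{-u^2/2}$ the square roots of all eigenvalues of $WW^\top$ lie within $\sqrt n+u$ of $\sqrt d$ [14].

**(F2)** (Eldan–Koehler–Zeitouni [15, Theorem 1].) Let $\mu(e)\propto\exp(e^\top\Gamma e/2)$ on $\{\pm1\}^n$, with $0\preceq\Gamma\prec I$. Then for every $f$,
$$(1-\|\Gamma\|_{\rm op})\operatorname{Var}_\mu f\le\sum_iE_\mu\operatorname{Var}_\mu(f\mid e_{-i}).$$

**(F3)** (de Jong [16].) Let $\xi$ be uniform on $\{\pm1\}^N$. Let $A=A_N$ be symmetric, with $\|A\|=O(1)$, $\|A\|_{\rm op}\to0$ and $\sum A_{ii}^2\to0$. Then the bounded-Lipschitz distance between the law of $\xi^\top A\xi-\operatorname{tr}A$ and $\mathcal N(0,2\|A\|^2)$ tends to zero.

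**Lemma 5 (changing the prior).** In (1), let $m=0$ and $\tau=\rho^2/d$. For every test, $\bar\beta_\varphi(\rho)$ is within $N\tau/2$ of the power under the prior $\theta\sim\mathcal N(0,\tau I)$. It is also within $N\rho^2/(2\sqrt{2d})$ of the size.

*Proof.* Among mixtures over rotation-invariant priors, $\|X^\top y\|^2/N$ is sufficient. Given $\theta$, its law is $\chi^2_{d+2K}$, with $K$ Poisson of mean $N\|\theta\|^2/2$. Moreover,
$$\mathrm{TV}(\chi_j^2,\chi_{j+2}^2)=\tfrac12E|\chi_j^2/j-1|\le(2j)^{-1/2}.$$
Couple the Poisson variables monotonically. Changing $\|\theta\|^2$ by $\Delta$ then changes the law by at most $N|\Delta|/(2\sqrt{2d})$. Under the Gaussian prior, $E|\|\theta\|^2-\rho^2|\le\tau\sqrt{2d}$. ∎

**Lemma 6 (entropy).** Let the random $p\times d$ matrix $Z$ have relative entropy $D<\infty$ with respect to the standard Gaussian. Put $M=EZ$ and $S=EZ^\top Z/p$. Then
$$\|M\|^2\le2D,\qquad-\log\det\bigl(I-S^{-1/2}M^\top MS^{-1/2}/p\bigr)\le2D/p.$$

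*Proof.* This is the maximum-entropy argument of rate–distortion theory. Put $\Sigma=S-M^\top M/p$. The differential entropy of $Z-M$ is at most $\frac p2\log\det(2\pi e\Sigma)$. Hence
$$2D/p\ge\operatorname{tr}S-d-\log\det\Sigma.$$
Now apply $\operatorname{tr}B-d\ge\log\det B$, first with $B=\Sigma$ and then with $B=S$. ∎

**Lemma 7 (Gaussian matching).** Let $H,X$ be independent standard Gaussian $N\times k$ matrices, and let $V=\max_\sigma\sum_j\langle H_j,X_{\sigma(j)}\rangle$. Uniformly over all $k\ge1$,
$$EV\ge(1-o(1))Nk\sqrt{1-N^{-2/k}},\qquad\operatorname{Var}V\le2Nk.$$

*Proof.* The variance bound follows from (F1), since $\|\nabla V\|^2=\|H\|^2+\|X\|^2$. For bounded $k$, the expected squared Wasserstein distance between the two empirical measures tends to zero, so $EV\sim Nk$. We may therefore assume $k\to\infty$.

Fix $\eta\in(0,1/2)$ and put $s^2=1-N^{-2(1-\eta)/k}$. Then
$$(1-\eta)(1-N^{-2/k})\le s^2\le2\ell/k.$$
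The cosine $\omega$ of the angle between two independent rows has density proportional to $(1-u^2)^{(k-3)/2}$. In the integral over $u\ge s$, substitute $1-u^2=(1-s^2)(1-v^2)$. Since $u\le s+v$, this gives
$$p:=P(\omega\ge s)\ge(1-s^2)^{(k-1)/2}E\Bigl[\frac{\omega}{s+\omega};\ \omega>0\Bigr]\ge\frac{cN^{\eta-1}}{1+s\sqrt k}.$$

Join $H_j$ to $X_i$ when their cosine is at least $s$. Each degree in this bipartite graph is $\mathrm{Bin}(N,p)$, and $Np\ge N^{\eta/2}$ for large $N$. So with probability tending to one, all degrees are $(1+o(1))Np$. By König's edge-coloring theorem, there is then a matching of size $(1-o(1))N$.

Complete a maximum matching to a permutation, using only the directions of the rows. The bound $P(|\omega|\ge u)\le2e^{-ku^2/2}$ shows that the largest of the $N^2$ squared cosines has mean $O(\min(1,\ell/k))=O(s^2)$. By Cauchy–Schwarz, the added pairs contribute $o(Ns)$ to the expected sum of cosines. That expected sum is thus at least $(1-o(1))Ns$.

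The row norms are independent of the directions and have mean $(1-o(1))\sqrt k$. Hence $EV\ge(1-o(1))Nks$. Let $\eta\to0$. ∎

## 3. Proof of Theorem 1(a)

We show that the posterior law of the labels depends on the data in a Lipschitz way. Gaussian concentration then controls all $N!$ orderings at once.

**Proposition 8.** Let $X=\varepsilon\theta^\top+W$ be $n\times d$. Here $\varepsilon$ is uniform on $\{\pm1\}^n$, $\theta\sim\mathcal N(0,\tau I)$, $W$ is standard Gaussian, and the three are independent. Let $M=M(X)$ take at most $e^t$ values, where $t\ge n$. Then
$$\mathrm{TV}\bigl(\mathcal L(M,\varepsilon),\mathcal L(M)\otimes\mathcal L(\varepsilon)\bigr)\le28\,\tau\sqrt{(n+d)t}+4e^{-n/2}.$$

*Proof.* Put $\eta=\tau\sqrt{(n+d)t}$ and $b=\sqrt{n(n+d)}$, so that $\tau b\le\eta$. We may assume $\eta\le1/28$.

Given $\varepsilon$, the columns of $X$ are independent $\mathcal N(0,I+\tau\varepsilon\varepsilon^\top)$. We can therefore write $X=(I+\tau\varepsilon\varepsilon^\top)^{1/2}W'$, with $W'$ standard Gaussian and independent of $\varepsilon$. In this coupling,
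$$E\|X-W'\|\le\tau n\sqrt d/2\le\sqrt t/2. \tag{2}$$
The posterior law of $\varepsilon$ is $\mu_{XX^\top}$, where
$$\mu_G(e)\propto\exp(s\,e^\top Ge/2),\qquad s=\tau/(1+n\tau).$$

*A good set.* Let $\mathcal G$ be the convex set of symmetric matrices with $\|G-dI\|_{\rm op}\le7b$. By (F1), with probability at least $1-2e^{-n/2}$,
$$\|W'W'^\top-dI\|_{\rm op}\le4\sqrt{nd}+4n\le6b.$$
On this event, $\|XX^\top-dI\|_{\rm op}\le6b(1+\tau n)+\tau nd\le7b$. Thus $P(XX^\top\notin\mathcal G)\le2e^{-n/2}$.

*The posterior is Lipschitz.* Adding a multiple of $I$ to $G$ does not change $\mu_G$. For $G\in\mathcal G$, the matrix $\Gamma=s(G-dI+7bI)$ satisfies $0\preceq\Gamma\preceq I/2$, so (F2) applies.

Since $\mu_G$ is symmetric, applying (F2) to linear functions gives $E_{\mu_G}ee^\top\preceq2I$. Now let $B$ be symmetric, with off-diagonal part $B_0$. Applying (F2) again,
$$\operatorname{Var}_{\mu_G}(e^\top Be)\le8E_{\mu_G}\|B_0e\|^2\le16\|B\|^2.$$
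For $0\le f\le1$, the derivative of $\mu_G(f)$ in direction $B$ is $\frac s2\operatorname{Cov}_{\mu_G}(f,e^\top Be)$. Its absolute value is at most $\tau\|B\|$. By convexity of $\mathcal G$, the map $G\mapsto\mu_G(f)$ is $\tau$-Lipschitz there.

If $xx^\top\in\mathcal G$, then $\|x\|_{\rm op}^2\le8(n+d)$. Also,
$$\|xx^\top-x'x'^\top\|\le(\|x\|_{\rm op}+\|x'\|_{\rm op})\|x-x'\|.$$
So $x\mapsto\mu_{xx^\top}(f)$ is $L$-Lipschitz on $\{x:xx^\top\in\mathcal G\}$, with $L=6\tau\sqrt{n+d}$. It has an $L$-Lipschitz extension to all matrices, with values in $[0,1]$.

*All messages at once.* For each value $j$ of $M$, take any function $0\le f_j\le1$. Let $\bar f_j$ be its uniform mean and $g_j$ the corresponding extension. Since $E\mu_{XX^\top}(f_j)=\bar f_j$, we have $Eg_j(X)\le\bar f_j+2e^{-n/2}$. Therefore
$$E\bigl[f_M(\varepsilon)-\bar f_M\bigr]\le E\max_j\bigl(g_j(X)-Eg_j(X)\bigr)+4e^{-n/2}.$$
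By (F1) and (2), the expected maximum is at most $L\sqrt{2t}+L\sqrt t\le15\eta$. The supremum of the left side over all families $(f_j)$ is the total variation distance. ∎

The labels in (1) are balanced rather than independent. A random pairing removes this difficulty.

Fix $U$, and take $m=0$ and $\theta\sim\mathcal N(0,\tau I)$, with $\tau=\rho^2/d$. Generate $y$ by choosing a uniform perfect matching $\pi$ of the indices and giving its $i$th pair the labels $(\varepsilon_i,-\varepsilon_i)$, for independent uniform signs $\varepsilon_i$. Construct $y'$ from the same matching with fresh signs.

Given $\pi$, the normalized pair differences follow the model of Proposition 8 with $2\tau$ in place of $\tau$. The pair sums are independent of the differences and of $\varepsilon$. Condition on $\pi$ and on the sums, and apply the proposition with $M=\sigma$ and $t=N\ell$. This gives
$$\mathrm{TV}\bigl(\mathcal L(y\circ\sigma),\mathcal L(y'\circ\sigma)\bigr)\le\Delta:=56\tau\sqrt{(N+d)N\ell}+4e^{-N/4}. \tag{3}$$

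Given $(X,y)$, the matching is uniform among those that join opposite labels. So $y'$ is obtained by flipping $j\sim\mathrm{Bin}(n,1/2)$ uniformly chosen labels of each sign. This defines a symmetric Markov kernel $\mathsf P$ on balanced vectors, which commutes with permutations. At Hamming distance $2j$,
$$\mathsf P(y,y')=\frac{1}{2^n\binom nj}\ge\frac1{2\binom{2n}n},$$
because $\binom nj\le2^n/\sqrt n$ and $\binom{2n}n\ge4^n/(2\sqrt n)$. Hence $\mathsf P$ at least halves the total variation distance to the uniform law $\mathsf u$.

Let $\lambda=\mathcal L(Y)$. Since $\sigma$ is a function of $X$, we have $\mathcal L(y'\circ\sigma)=\lambda\mathsf P$. By (3),
$$\mathrm{TV}(\lambda,\mathsf u)\le\Delta+\tfrac12\mathrm{TV}(\lambda,\mathsf u),$$
so $\mathrm{TV}(\lambda,\mathsf u)\le2\Delta$. Averaging over $U$ and using Lemma 5,
$$\bar\beta_\varphi(\rho)\le\alpha+113\,\tau\sqrt{(N+d)N\ell}+8e^{-N/4}.$$

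If $\min(d,N)\ge\ell$, then $(N+d)N\le2N^2d/\min(d,N)$ gives $\tau\sqrt{(N+d)N\ell}\le2\rho^2/r_{N,d}$, which proves the claim. Otherwise $r_{N,d}\le\sqrt{2d}/N$, and the last assertion of Lemma 5 suffices. ∎

## 4. Proof of Theorem 1(b)

In each case we construct a translation-invariant rank statistic $T$ and reject above its exact null quantile. It suffices to consider an arbitrary sequence with $\|\theta\|^2/r_{N,d}\to\infty$.

### 4.1 The case $d\le N$: a tournament

Apply a uniformly random orthogonal transformation to the data and condition on it. Put $p=\min(d,\lfloor\frac12\log_2N\rfloor)$. Set aside the last few observations, fewer than $2^p$, so that the remaining number $N'$ is divisible by $2^p$.

Begin with one cell containing these $N'$ observations. In round $a=1,\dots,p$, pair the observations at random within each cell. From each pair, send the one with larger $a$th coordinate to an upper subcell and the other to a lower subcell. The ranking lists the final cells in lexicographic order.

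Let $2S_a$ be the sum of the labels sent up in round $a$ minus the sum of those sent down. This is a function of $Y$. Put
$$T=\sum_{a=1}^p(4S_a^2/N-1).$$

Let $D_a$ be the number of pairs in round $a$ with opposite labels. Each round uses a fresh coordinate. So, given the past and the pairing, $S_a$ is a sum of $D_a$ independent signs with mean $\mu_a=2\Phi(\sqrt2\theta_a)-1$.

Before round $a$, the cells have a common size $b\ge\sqrt N$. Let $V_a=\sum_{\rm cells}s^2/b$, where $s$ is the label sum of a cell. Then $V_1\le2$. A cell contributing $\Delta$ to $S_a$ splits into cells with label sums $s/2\pm\Delta$. This increases $V_a$ by $4\Delta^2/b$, so
$$EV_{a+1}\le EV_a+2^a+N\mu_a^2.$$
The number of discordant pairs in a cell has mean $(b^2-s^2)/(4(b-1))$ and variance $O(b)$ [5]. Consequently, as long as $\mu_j^2<N^{-1/2}$ for all $j<a$,
$$E|D_a-N/4|=O(p\sqrt N). \tag{4}$$

Suppose that some $\mu_a^2\ge N^{-1/2}$. Applying (4) to the first such $a$ gives $T\ge c\sqrt N-p$ with probability tending to one.

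Otherwise, (4) holds in every round. The conditional mean of $4S_a^2/N$ is $4(D_a+D_a(D_a-1)\mu_a^2)/N$, and its conditional variance is $O(1+N\mu_a^2)$. With $\Lambda=N\sum_a\mu_a^2$, summing the martingale differences gives
$$T=(\tfrac14+o_P(1))\Lambda+O_P(\sqrt{p+\Lambda}).$$

Taking $\theta=0$ shows that the critical value is $O(\sqrt p)$. In both cases, therefore, the power tends to one if $\Lambda/\sqrt p\to\infty$.

Finally, $\Lambda\ge cN\min(1,\sum_{a\le p}\theta_a^2)$. Under the random transformation, $\sum_{a\le p}\theta_a^2$ has exact order $p\|\theta\|^2/d$ in probability. Since $d/(N\sqrt p)\le Cr_{N,d}$, we obtain $\Lambda/\sqrt p\to\infty$ in probability.

### 4.2 The case $d>N$: greedy matching

Put $p=\lfloor N/8\rfloor$ and $\vartheta=\sqrt2\theta$. For $i\le p$, set
$$A_i=\frac{X_{2i-1}-X_{2i}}{\sqrt2}=\varepsilon_i\vartheta+w_i,\qquad\varepsilon_i=\frac{y_{2i-1}-y_{2i}}2.$$
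Let $u_1,\dots,u_p$ be the Gram–Schmidt orthonormalization of $A_1,\dots,A_p$. At step $i$, choose the unused index $j>2p$ that maximizes $\langle u_i,X_j\rangle$, and let $\zeta_i$ be its label. The ranking lists the triples $(2i-1,2i,j)$ in order, followed by the remaining indices. The statistic is $T=\sum_i\varepsilon_i\zeta_i$.

For $j>2p$,
$$\langle u_i,X_j\rangle=\langle u_i,m\rangle+y_j\langle u_i,\theta\rangle+g_{ij},$$
where the $g_{ij}$ are independent standard normals, independent of $(y,w)$. Let $\mathcal F_i$ be generated by $(y_j)_{j>2p}$, all the $|\varepsilon_l|$, and $(\varepsilon_l,w_l,g_{l\cdot})_{l\le i}$. With $e_i=E[\varepsilon_i\zeta_i\mid\mathcal F_{i-1}]$, we have
$$T=\sum_ie_i+O_P(\sqrt N).$$
Under the null, $e_i=0$, so the critical value is $O(\sqrt N)$.

Let $b_i$ be the distance from $\vartheta$ to the span of $A_1,\dots,A_{i-1}$. We claim that
$$e_i\ge c|\varepsilon_i|\min\bigl(1,b_i^2\sqrt{\ell/d}\bigr). \tag{5}$$

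Condition on $\mathcal F_{i-1}$ and assume $|\varepsilon_i|=1$. Then $\varepsilon_i$ is a uniform sign. Between $N/8$ and $N/2$ indices of each label remain available. Let $D$ be the maximum of $g_{ij}$ over the available negative labels, minus the maximum over the available positive labels.

Put $z=\Phi^{-1}(1-1/N)\asymp\sqrt\ell$. The two maxima are independent, and each has density at least $cz$ on $[z,z+1/z]$. Thus
$$\psi(x):=P(|D|<x)\ge c\min(1,x\sqrt\ell).$$

The variable $a=\sqrt2\varepsilon_i\langle u_i,\vartheta\rangle$ is independent of $(\varepsilon_i,D)$, and $\zeta_i=1$ exactly when $D<\varepsilon_ia$. Hence $e_i=E[\operatorname{sign}(a)\psi(|a|)]$. Moreover,
$$a=\frac{\sqrt2\,b_iG}{\sqrt{G^2+R}},$$
with $G\sim\mathcal N(b_i,1)$ and $R\sim\chi^2_{d-i}$ independent. Conditioning on $(|G|,R)$ gives
$$e_i=E[\tanh(b_i|G|)\,\psi(|a|)].$$
The event $\{|G|\ge\max(1,b_i),\ R\le2d\}$ has probability at least $c$. On it,
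$$\tanh(b_i|G|)\ge c\min(1,b_i),\qquad|a|\ge cb_i\min\bigl(1,\max(1,b_i)/\sqrt d\bigr).$$
Considering $b_i\le1$ and $b_i>1$ separately proves (5).

It remains to bound $b_i$. Write $w_i=\gamma_i\vartheta/\|\vartheta\|+w_i^\perp$. With probability tending to one, the following three statements hold:

- at least $p/4$ of the $\varepsilon_i$ are nonzero;
- $\|\gamma\|\le2\sqrt p$;
- $\|\sum x_iw_i^\perp\|\ge\sqrt d\,\|x\|/2$ for all $x\in\mathbb R^p$, by (F1).

The component of $\sum x_iA_i$ along $\vartheta$ has length at most $\sqrt p(\|\vartheta\|+2)\|x\|$. If this bound is below $\|\vartheta\|/2$, the sum is at distance at least $\|\vartheta\|/2$ from $\vartheta$. Otherwise its orthogonal component has length at least
$$\frac{\sqrt d\,\|\vartheta\|}{4\sqrt p\,(\|\vartheta\|+2)}.$$
So $b_i^2\ge c\min(\|\theta\|^2,d/N)$ for every $i$. By (5),
$$\frac1{\sqrt N}\sum_ie_i\ge c\min\Bigl(\sqrt N,\ \|\theta\|^2\sqrt{N\ell/d},\ \sqrt{d\ell/N}\Bigr)\to\infty,$$
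because $r_{N,d}\ge\sqrt{d/(N\ell)}$ and $d>N$. ∎

## 5. Proof of Theorem 2

Put $\tau=\rho^2/d$, $v=N\tau$ and $t=N\ell$. The assumptions give
$$v\asymp k^{-1/2}\to0,\qquad N\rho^4\asymp\frac{d^2}{Nk}\to0.$$
By Lemma 5, we may work with $m=0$ and $\theta\sim\mathcal N(0,\tau I)$. Let $\Pi$ be this prior conditioned on $\|\theta\|^2\le2\rho^2$. The two priors differ by $o(1)$ in total variation.

### 5.1 The upper bound on power

Let $G$ be standard normal and put $K=\exp(\delta z_\alpha-\delta^2/2)$. We prove, uniformly over nonrandomized rankings and over tests, that
$$\text{power}-K\cdot\text{size}\le E(e^{\delta G-\delta^2/2}-K)_++o(1). \tag{6}$$
This inequality survives averaging over $U$. The expectation on the right equals $\Phi(\delta-z_\alpha)-K\alpha$, so (6) gives the required bound.

**Step 1: independent labels.** Round a sign vector $\xi$ to a balanced vector $y$ by flipping a uniformly chosen set of $|\sum\xi_i|/2$ majority entries. If $\xi$ is uniform, then $y$ is uniform balanced and $E\|\xi-y\|^2\le2\sqrt N$. Replacing $X=y\theta^\top+W$ by $X=\xi\theta^\top+W$ therefore costs relative entropy $O(\rho^2\sqrt N)=o(1)$.

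After this replacement, each row of $X$ has, given $\theta$, a $\chi^2$-divergence of $\cosh(\|\theta\|^2)-1$ from the standard Gaussian. Making $X$ standard Gaussian, while keeping the law of $\xi$ given $(X,\theta)$, costs relative entropy $O(N\rho^4)=o(1)$.

It thus suffices to prove (6) for tests based on $(\sigma(X),\xi)$ in the following model. The matrix $X$ is standard Gaussian, and $\theta\sim\Pi$ is independent of it. Under the null, $\xi$ is uniform and independent of both. Under the alternative, the $\xi_i$ are conditionally independent signs with means $\tanh h_i$, where $h=X\theta$.

**Step 2: replacing $X$ by a conditional mean.** We use the "pinning" idea [17, 18]: revealing a little extra information removes most conditional dependence.

Given $X$, draw independent copies $(\theta^a,\xi^a)$, $a\ge1$, from the alternative. Let $\mathcal F_j$ be generated by $\sigma(X)$ and the first $j$ copies. Put $\bar X_j=E[X\mid\mathcal F_j]$. Let $D_j$ be the relative entropy of $\mathcal L(X\mid\mathcal F_j)$ with respect to the standard Gaussian.

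The variable $e^{-D_0}$ is the probability of the observed value of $\sigma$. Hence $ED_0\le t$ and $P(D_0>t)\le N!/N^N\to0$. The Gaussian density ratio of $\mathcal L(X\mid\mathcal F_0)$ is constant on its support, so
$$D_j-D_0=\mathrm{KL}\bigl(\mathcal L(X\mid\mathcal F_j)\,\big\|\,\mathcal L(X\mid\mathcal F_0)\bigr)\ge0.$$
A sign with mean $a$ has relative entropy at most $(a-b)^2/(1-b^2)$ with respect to a sign with mean $b$. So each copy carries at most $E\|h\|^2\le2N\rho^2$ of information about $X$, and
$$E(D_j-D_0)\le2jN\rho^2.$$

Choose $\epsilon\to0$ with $N\rho^4/\epsilon\to0$, and put $j_0=\lceil\epsilon\ell/\rho^2\rceil$. Then $j_0N\rho^2=o(t)$. By orthogonality of martingale increments and Lemma 6, for large $N$,
$$\sum_{j<j_0}E\|\bar X_{j+1}-\bar X_j\|^2\le E\|\bar X_{j_0}\|^2\le4t.$$
There is therefore a $j<j_0$ such that
$$E\|\bar X_{j+1}-\bar X_j\|^2\le4N\rho^2/\epsilon,\qquad D_j\le(1+o_P(1))t. \tag{7}$$

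Write $\mathcal F=\mathcal F_j$, $\bar X=\bar X_j$ and $\bar h=\bar X\theta$. Under the alternative, regard $(\theta,\xi)$ as copy number $j+1$. Let $E_i$ denote expectation given $(\mathcal F,\theta,\xi_1,\dots,\xi_{i-1})$.

Compare $\mathcal L(\xi\mid\mathcal F,\theta)$ with the product law having means $\tanh\bar h_i$. By the chain rule, the expected relative entropy is at most
$$\sum_iE\bigl[(E_i\tanh h_i-\tanh\bar h_i)^2\cosh^2\bar h_i\bigr].$$
When $|\bar h_i|\le1$, use $|\tanh x-x|\le|x|^3$. When $|\bar h_i|>1$, bound the summand by $4\bar h_i^6\cosh^2\bar h_i$. Since $\bar h_i=E[h_i\mid\mathcal F,\theta]$, Jensen's inequality bounds the total by
$$C\sum_iE(E_ih_i-\bar h_i)^2+CN\rho^6.$$
Now $E_ih_i-\bar h_i=E_i[((\bar X_{j+1}-\bar X_j)\theta)_i]$. By (7), the last display is $O(N\rho^4/\epsilon)=o(1)$.

We may therefore assume that, given $(\mathcal F,\theta)$, the $\xi_i$ are independent with means $\tanh\bar h_i$. We also restore the Gaussian prior and allow the test to use $\mathcal F$, whose law is the same under both hypotheses.

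**Step 3: the spectrum of $\bar X$.** Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\bar X^\top\bar X/N$, and put $S=E[X^\top X\mid\mathcal F]/N$. Since $d=o(N)$, (F1) gives $E(\|X\|_{\rm op}^2/N-1)_+\to0$. Hence $\|S\|_{\rm op}\le1+o_P(1)$.

By Lemma 6 and (7), there are numbers $x_a\ge0$ with
$$\lambda_a\le\|S\|_{\rm op}(1-e^{-x_a}),\qquad\sum_ax_a\le(2+o_P(1))\ell.$$

Put $q(x)=(1-e^{-x})^2$. The ratio $q(x)/x$ is largest at $x_*$, and $q$ is concave on $[x_*,\infty)$. Define $\hat q(x)=xq(x_*)/x_*$ for $x\le x_*$, and $\hat q(x)=q(x)$ otherwise. Then $\hat q$ is an increasing concave majorant of $q$. By Jensen's inequality and the definition of $k$,
$$\sum_a\lambda_a^2\le(1+o_P(1))\,d\,\hat q(2\ell/d)=(1+o_P(1))\,k(1-N^{-2/k})^2. \tag{8}$$

**Step 4: the likelihood ratio.** Given $\mathcal F$, the likelihood ratio of $\xi$ is
$$L=E_\theta\exp\Bigl(\langle\xi,\bar h\rangle-\sum_i\log\cosh\bar h_i\Bigr)\ \ge\ \tilde L:=E_\theta\exp\bigl(\langle\xi,\bar h\rangle-\|\bar h\|^2/2\bigr).$$
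Gaussian integration gives
$$\log\tilde L=\tfrac12\xi^\top A\xi+\tfrac12\log\det(I-A),\qquad A=\tau\bar X(I+\tau\bar X^\top\bar X)^{-1}\bar X^\top.$$

The nonzero eigenvalues of $A$ are among the numbers $v\lambda_a/(1+v\lambda_a)$. So $\|A\|_{\rm op}=o_P(1)$, and (8) gives $s^2:=\|A\|^2/2\le\delta^2+o_P(1)$. Also,
$$E\sum_iA_{ii}^2\le\tau^2NE\|X_1\|^4=O(N\rho^4)\to0.$$
Thus $\log\tilde L=\frac12(\xi^\top A\xi-\operatorname{tr}A)-s^2/2+o_P(1)$. By (F3), its conditional null law is asymptotically $\mathcal N(-s^2/2,s^2)$.

The function $s\mapsto E\min(e^{sG-s^2/2},K)$ is continuous and nonincreasing. Therefore
$$\text{power}-K\cdot\text{size}\le E_0(L-K)_+\le1-E_0\min(\tilde L,K)\le1-E\min(e^{\delta G-\delta^2/2},K)+o(1).$$
This is (6).

### 5.2 Attainment

The power of the projected transport test depends only on $\|\theta\|$. Under the Gaussian prior, the projected data follow model (1) in dimension $k$, with the same $\tau$. Let $Z$ be the sorted projected data, and put
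$$T_1=\frac{\|H^\top Y\|^2/N-k}{\sqrt{2k}},\qquad T_0=\frac{\|Z^\top Y\|^2/N-k}{\sqrt{2k}},\qquad\delta_0=v\sqrt{k/2}.$$
Under the null, the likelihood ratio of the labeled projected data satisfies
$$\log L=\frac{v\|Z^\top Y\|^2}{2(1+v)N}-\frac k2\log(1+v)=\delta_0T_0-\delta_0^2/2+o_P(1).$$

Under the null, $Y$ is independent of $(H,Z)$. Represent it as the rounding of an independent uniform sign vector $\xi$. The difference $\Delta=Y-\xi$ is exchangeable, with $E(\mathbf1^\top\Delta)^2=N$ and $E\|\Delta\|^2\le2\sqrt N$. Hence
$$E\Delta\Delta^\top\preceq\mathbf1\mathbf1^\top/N+4N^{-1/2}I.$$
So $\|H^\top\Delta\|^2$ and $\|Z^\top\Delta\|^2$ are $O_P(k\sqrt N)$. Since $k=O(\ell)$, replacing $Y$ by $\xi$ changes $T_0$ and $T_1$ by $o_P(1)$.

Put $A_1=HH^\top/(N\sqrt{2k})$ and $A_0=ZZ^\top/(N\sqrt{2k})$. Both $H^\top H/N$ and $Z^\top Z/N$ approach $I$ in operator norm. Each of $A_0,A_1$ has operator norm $o_P(1)$, trace $\sqrt{k/2}+o_P(1)$, squared Frobenius norm $1/2+o_P(1)$, and sum of squared diagonal entries $o_P(1)$.

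Apply (F3) to their linear combinations. Given $(H,Z)$, the pair $(T_0,T_1)$ is asymptotically normal with unit variances and correlation
$$c_N=\frac{\|H^\top Z\|^2}{N^2k}\ge\Bigl(\frac{\operatorname{tr}H^\top Z}{Nk}\Bigr)^2\ge1-N^{-2/k}-o_P(1),$$
where the last step is Lemma 7.

In particular, the critical value of $T_1$ tends to $z_\alpha$ in probability. Truncating $L$ at a large constant and passing to the limit gives
$$E_0[\varphi L]\ge E\,\Phi(\delta_0c_N-z_\alpha)-o(1)\ge\Phi(\delta-z_\alpha)-o(1).$$
Together with Section 5.1 and Lemma 5, this proves the theorem. ∎

## 6. Proof of Theorem 3

Let $Z$ be the matrix of sorted scores, and put $\bar Z=E_0[Z\mid U]$ and $a_Y=(a_{Y_j})_j$. The score of the full data is $Z^\top a_Y$. The score of a statistic is the conditional expectation of the full score. Since $Y$ is independent of $(Z,U)$ under the null, the score of $(Y,U)$ is $\bar Z^\top a_Y$.

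Let the rows of $Q$ form an orthonormal basis of $\mathbf1^\perp$. Then $\operatorname{Cov}(a_Y)=AQ^\top Q/(N-1)$, so
$$J=EJ_U,\qquad J_U=\frac{(Q\bar Z)^\top(Q\bar Z)}{N-1}.$$
Given $U$, the law of $Z$ is at most $N!$ times the law of the unsorted score matrix. This follows from exchangeability and a union bound over permutations. Note also that $\log N!\le(N-1)\ell$.

(a) Given $U$, the matrix $QZ$ has relative entropy at most $\log N!$ with respect to the standard Gaussian. Sorting does not change $(QZ)^\top QZ$, whose mean is $(N-1)I$. Lemma 6, with $S=I$, gives $\det(I-J_U)\ge N^{-2}$. Concavity of $\log\det$ gives the same bound for $J$. The trace bound follows from the arithmetic–geometric mean inequality.

(b) Take $U=H$. The columns of $\bar Z$ sum to zero, so $\operatorname{tr}J=E\|\bar Z\|^2/(N-1)$. By Cauchy–Schwarz,
$$(EV)^2=(E\langle H,\bar Z\rangle)^2\le Nd\,E\|\bar Z\|^2.$$
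Now apply Lemma 7 with $k=d$.

(c) For each matrix $M$, we have $E[e^{\langle M,Z\rangle}\mid U]\le N!\,e^{B\|M\|^2/2}$. Jensen's inequality with $M=\bar Z/B$ gives $\|\bar Z\|^2\le2B\log N!$. Hence $\operatorname{tr}J\le2B\ell$. ∎

## 7. Proof of Theorem 4

Put $\theta=\kappa\mu/\sqrt d$. Let $x$ be von Mises–Fisher with parameter $\kappa\mu$, and let $R\sim\chi_d$ be independent of it. Write $Q_\theta$ for the law of $Rx$, and let $\Psi(\kappa)=\log E_{\rm unif}e^{\kappa x_1}$.

With respect to the standard Gaussian, the densities of $Q_\theta$ and $\mathcal N(\theta,I)$ are
$$e^{\sqrt d\langle\theta,x\rangle-\Psi(\kappa)}\qquad\text{and}\qquad e^{R\langle\theta,x\rangle-\rho^2/2}.$$
Hence
$$\mathrm{KL}(Q_\theta\|\mathcal N(\theta,I))=(\sqrt d-ER)\,\rho\,\Psi'(\kappa)+\rho^2/2-\Psi(\kappa).$$

The derivative $\Psi'$ is the Bessel ratio $A_d=I_{d/2}/I_{d/2-1}$, which satisfies $1/A_d=d/\kappa+A_{d+2}$. It follows that
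$$\kappa/d-\kappa^3/d^3\le\Psi'(\kappa)\le\kappa/d.$$
Also, $\operatorname{Var}R\le1$ by (F1), so $\sqrt d-ER\le d^{-1/2}$. The relative entropy is therefore at most $(\rho^2+\rho^4)/d$ per observation. For the whole sample, it is at most
$$\frac{N(\rho^2+\rho^4)}d\le w\sqrt{\frac1d+\frac1\ell}+\frac{2w^2}\ell.$$
This tends to zero in each of the cases (a), (b) and (c).

A spherical rank test becomes a Euclidean one by normalizing the observations. A Euclidean rank test becomes a spherical one by attaching independent $\chi_d$ radii as auxiliary randomness. Both operations preserve the level exactly. By Pinsker's inequality, both change the power by $o(1)$. The three assertions now follow from Theorems 1 and 2. ∎
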